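\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Energy minimizing almost complex structures]
{Energy minimality of the Atiyah-Hitchin-Singer almost complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on the twistor space of a closed oriented Riemannian
four-manifold with sufficiently small fibres, the
Atiyah-Hitchin-Singer almost complex structure has the least energy in
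its homotopy class if and only if it is integrable, while the
Eells-Salamon structure never has this property. The first statement
is proved in all higher even dimensions as well, except over local
products of a sphere and a hyperbolic space.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification}. Primary
53C43, Secondary 58E20, 53C28

\smallskip
\noindent {\it Key words: twistor spaces, almost complex structures,
energy minimizers}
\end{abstract}

\maketitle

\section{Introduction}

The almost complex structures compatible with a Riemannian metric form
an infinite-dimensional space whenever they exist, and E.~Calabi and
H.~Gluck \cite{CG} asked which of them should be regarded as the best.
C.~M.~Wood \cite{W1,W2} measured a structure $J$ by its energy
$\int|DJ|^2\vol$, where $D$ is the Levi-Civita connection. The
critical points of this functional are called harmonic sections. Many
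are known, but a critical point need not be best in any sense, and
non-K\"ahler minimizers are hard to find. G.~Bor,
L.~Hern\'andez-Lamoneda and M.~Salvai \cite{BLS} obtained some on
conformally flat manifolds and on half conformally flat
four-manifolds. W.~He \cite{He} showed that minimizers exist if
singularities are allowed, and raised the problem of minimizing within
a homotopy class. There the infimum need not be attained; see the work
of D.~Fadel and E.~Loubeau \cite{FL}, which also contains harmonic
structures in non-trivial classes on flat six-tori.

Twistor spaces provide the most prominent candidates. Let $(M,g)$ be
an oriented Riemannian manifold of dimension $2m\geq4$ and $\cZ$ its
negative twistor space. It carries the metrics $h_t$, $t>0$, in which
the metric of the fibres is multiplied by $t$, and two almost complex
structures compatible with all of them: the structure $\cJ_1$ of
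Atiyah-Hitchin-Singer \cite{AHS} and the structure $\cJ_2$ of
Eells-Salamon \cite{ES}. The former is integrable exactly when $M$ is
self-dual for $m=2$, and locally conformally flat for $m\geq3$
\cite{AHS,OR}. J.~Davidov and O.~Mushkarov determined when these
structures are critical in dimension four.

\smallskip

\noindent {\bf Theorem 1} (\cite{DM02}). {\it Let $m=2$. Then $\cJ_1$
is a harmonic section on $(\cZ,h_t)$ precisely when $M$ is self-dual,
and $\cJ_2$ precisely when, in addition, the scalar curvature is
constant.}

\smallskip

In \cite{DM16} they went on to find the four-manifolds for which
$\cJ_1$ and $\cJ_2$ are harmonic maps. Both results concern the first
variation. Here we take up the question that motivated them, namely
whether these structures are actually best. Write $E_t$ for the energy
on $(\cZ,h_t)$.

\smallskip

\noindent {\bf Theorem 2.} {\it Let $(M,g)$ be a closed connected
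oriented Riemannian manifold of dimension $2m\geq4$. If $m\geq3$,
assume that $M$ is not locally a product $S^p\times H^q$, $p,q\geq2$,
of spaces with opposite non-zero constant curvatures. The following
conditions are equivalent:

\noindent $(i)$ $\cJ_1$ is integrable.

\noindent $(ii)$ There is $t_0>0$ such that, for $0<t<t_0$, the
structure $\cJ_1$ has the least energy among all $h_t$-compatible
almost complex structures homotopic to it.

Suppose that they hold, and that $M$ is not scalar-flat if $m=2$, and
not flat if $m\geq3$. Then there is $c>0$ such that
\begin{equation}\label{main}
E_t(J)\geq E_t(\cJ_1)+c\int_{\cZ}|J-\cJ_1|^2\vol_{h_t}
\end{equation}
for all small $t$ and all such structures $J$. In particular, $\cJ_1$
is the only minimizer.}

\smallskip

The Eells-Salamon structure behaves differently, even when it is
harmonic.

\smallskip

\noindent {\bf Theorem 3.} {\it Let $M$ be any closed oriented
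Riemannian four-manifold. For all sufficiently small $t$, the
structure $\cJ_2$ does not minimize $E_t$ in its homotopy class.}

\smallskip

Thus the integrability of $\cJ_1$ is equivalent to a global
variational property, with no condition on the sign of the curvature.
Theorem 2 applies to every closed self-dual four-manifold. These
include the closed manifolds in the classification of \cite{DM16} and,
by a theorem of C.~H.~Taubes \cite{T}, the connected sum of an
arbitrary closed oriented four-manifold with sufficiently many copies
of $\mathbb{CP}^2$. Only two of their twistor spaces admit a K\"ahler
metric \cite{H81}. In higher dimensions the theorem covers, for
example, all closed oriented hyperbolic manifolds. The criterion of
\cite{BLS} gives no information here, since $h_t$ is not conformally
flat for small $t$.

The proof of Theorem 2 starts from an expansion of $E_t$ in powers of
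$\sqrt t$ (Proposition~\ref{expansion}). The leading term is bounded
below by the first Chern class, as in A.~Lichnerowicz's argument
\cite{Li} for holomorphic maps (Proposition~\ref{vertical}). This does
not single out $\cJ_1$, because the bound is attained on a non-compact
infinite-dimensional family of fibrewise holomorphic structures. The
next term involves the curvature of $M$ and has no evident sign. The
main observation is that this curvature term is exactly the correction
to the Weitzenb\"ock formula caused by the non-integrability of the
horizontal distribution (Proposition~\ref{weitz}). For structures
pulled back from $M$, the resulting identity is a form of the Bochner
formula used in \cite{BLS}. A sequence violating (\ref{main}) then
converges weakly to a solution of a first order system, and we
describe all such solutions (Lemmas~\ref{nonlinear} and \ref{linear}).

Two questions are left open. The argument by compactness gives no
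value for $t_0$, and we do not know whether $(ii)$ holds for the
excluded products when $m\geq3$. Corollary~\ref{exact} is a partial
result that holds for all $t$ and without exceptions.

\section{Preliminaries}

\subsection{The twistor fibre}\label{fibre}

Let $(T,g)$ be an oriented Euclidean space of dimension $2m$.
Skew-symmetric endomorphisms of a Euclidean space will always carry
the metric $\ip ab=-\frac12\Tr ab$. We identify them with $2$-vectors
and $2$-forms by $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$, so that
$\ip a{X\wedge Y}=g(aX,Y)$.

Let $F=F(T)\subset\so(T)$ be the set of compatible complex structures
inducing the opposite orientation. Its linear span $\mathfrak g$ is
$\so(T)$ for $m\geq3$ and $\Lambda^2_-T$ for $m=2$. The tangent space
$T_uF$ consists of the $U\in\so(T)$ with $uU=-Uu$, and we set $IU=uU$.
Then $(F,I)$ is the Hermitian symmetric space $SO(2m)/U(m)$, of
complex dimension $N=m(m-1)/2$. We shall use the following standard
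facts. It is K\"ahler-Einstein with Einstein constant $\lambda>0$, and
$b_2(F)=1$. Its Lie algebra of holomorphic vector fields is
$\mathfrak g\otimes\mathbb C$. The mean value of $u$ over $F$ is zero.
The group $SO(2m-1)$ acts transitively on $F$ with isotropy $U(m-1)$.

The $(-i)$-eigenspaces $L_u\subset T\otimes\mathbb C$ are isotropic
for the complex bilinear extension of $g$ and form a holomorphic
subbundle $L$ of the trivial bundle. The map
$U\mapsto g(U\cdot,\cdot)|_{L_u}$ is a holomorphic isomorphism
\begin{equation}\label{tangent}
TF\cong\Lambda^2L^*.
\end{equation}

\subsection{The twistor space and its Levi-Civita connection}

From now on $M$ is closed, connected and oriented, and
$\pi:\cZ\to M$ is the bundle with fibres $F(T_pM)$. We have
$T\cZ=\cH\oplus\cV$, where $\cH\cong\pi^*TM$ and $\cV_u=T_uF$, and
$$
h_t=\pi^*g+t\ip\cdot\cdot,\qquad \cJ_1=u\oplus I,\qquad
\cJ_2=u\oplus(-I).
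$$
The fibre metric differs from that of \cite{DM16} by a constant
factor, which only rescales $t$. The letters $X,Y$ denote horizontal
vectors and $U,W$ vertical ones. We use an orthonormal horizontal
frame $e_1,\dots,e_{2m}$ and an $h_1$-orthonormal vertical frame
$U_1,IU_1,\dots,U_N,IU_N$; the symbol $\sum_U$ means summation over
all $2N$ vectors of the latter. Unless otherwise indicated, integrals
and $L^2$-norms $\|\cdot\|$ are taken over $(\cZ,h_1)$. Constants $C$
depend only on $(M,g)$.

The Levi-Civita connection of $M$ pulls back to $\cH$ and to
$\so(\cH)$, and induces a connection on $\cV\subset\so(\cH)$ by
orthogonal projection. Let $\nabla$ be the resulting connection on
$\cH\oplus\cV$, and $\nabla^h,\nabla^v$ its restrictions to horizontal
and vertical directions. It preserves every $h_t$, and
$$
\nabla_Xu=0,\qquad\nabla_Uu=U,\qquad\nabla I=0.
$$
Parallel transport maps fibres to fibres by holomorphic isometries, so
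one can integrate by parts in horizontal directions just as on $M$.

As in \cite{DM16}, the curvature of a connection is
$\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. For $M$ we write it as
$R(X,Y)=\cR(X\wedge Y)$. The vertical part of the bracket of two
horizontal lifts is $[R(X,Y),u]$, and
\begin{equation}\label{B}
\ip{[R(X,Y),u]}U=-2g(B_UX,Y),\qquad\text{where } B_U=-\cR(uU).
\end{equation}
By the Koszul formula (cf.\ \cite{DM91,DM16}), the Levi-Civita
connection of $h_t$ is
\begin{equation}\label{LC}
\begin{aligned}
D_XY&=\nabla_XY+\tfrac12[R(X,Y),u],& D_XU&=\nabla_XU+tB_UX,\\
D_UX&=\nabla_UX+tB_UX,& D_UW&=\nabla_UW.
\end{aligned}
\end{equation}

\subsection{The curvature in the integrable case}

Let $\rho$ be the Ricci operator, $s$ the scalar curvature, $P$ the
Schouten operator and $\cW$ the Weyl operator of $M$. Then
$$
\cR(a)=\cW(a)+Pa+aP,\qquad \Tr P=\frac{s}{2(2m-1)}.
$$
The structure $\cJ_1$ is integrable if and only if $\cW$ vanishes on
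$\mathfrak g$ at every point.

Assume that this is so. Call a point $p\in M$ {\it regular} if $m=2$
and $s(p)\neq0$, or if $m\geq3$ and the Lie algebra generated by the
endomorphisms $R_p(X,Y)$ contains a standard copy of $\so(2m-1)$. For
$m=2$ the curvature of $\Lambda^2_-TM$ spans $\so(3)$ at a regular
point. So, in all dimensions, the holonomy group of a connected open
set containing a regular point acts transitively on $F$ and fixes no
non-zero element of $\mathfrak g$.

\begin{lemma}\label{regular}
The regular points form an open set. If $m\geq3$ and this set is
empty, then $M$ is flat or is one of the local products excluded in
Theorem 2.
\end{lemma}

{\bf Proof}. Only $m\geq3$ needs comment. If $Pe_i=p_ie_i$, then
$R(e_i,e_j)=(p_i+p_j)e_i\wedge e_j$. Join the indices $i\neq j$ when
$p_i+p_j\neq0$. The curvature generates the sum of the orthogonal Lie
algebras of the components of this graph. Hence a point is regular
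when some component has at least $2m-1$ vertices, which is an open
condition. Indices in different components satisfy $p_i=-p_j$. At a
non-regular point, therefore, either $P=0$ or $P$ has two eigenvalues
$\pm\kappa$, both multiple. The Schouten tensor of a conformally flat
metric is a Codazzi tensor. Its multiple eigenvalues are constant
along their eigendistributions, and the eigendistribution of a
constant eigenvalue is totally geodesic \cite[16.11]{Besse}. If there
are no regular points, it follows that $\kappa$ is constant and that,
for $\kappa\neq0$, the manifold splits locally into factors of
curvature $\pm2\kappa$. \qed

\section{The energy of an almost Hermitian structure on the twistor
space}

Multiplying vertical vectors by $\sqrt t$ gives a bundle isometry
$(T\cZ,h_t)\to(T\cZ,h_1)$ that commutes with $\cJ_1$ and $\cJ_2$. We
use it to identify $h_t$-compatible structures with $h_1$-compatible
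ones. Let $\cC$ be the set of smooth compatible structures with the
same orientation and the same real first Chern class as $\cJ_1$. It
contains the homotopy class of $\cJ_1$, and we shall prove minimality
in all of $\cC$.

Extend $B_U$ by zero on $\cV$. Let $A_X$ be the skew-symmetric
endomorphism of $T\cZ$ given by
$$
A_XU=B_UX,\qquad A_XY=\tfrac12[R(X,Y),u].
$$
On sections $S$ of $\so(T\cZ,h_1)$ consider the quadratic forms
\begin{align*}
Q_0(S)&=\|\nabla^vS\|^2,\\
Q_1(S)&=\|\nabla^hS\|^2+2\int\sum_U\ip{\nabla_US}{[B_U,S]},\\
Q_2(S)&=2\int\sum_i\ip{\nabla_{e_i}S}{[A_{e_i},S]},\\
Q_3(S)&=\int\eta(S),\qquad
\eta(S)=\sum_U|[B_U,S]|^2+\sum_i|[A_{e_i},S]|^2.
\end{align*}
A quadratic form and its polarization will be denoted by the same
letter.

\begin{prop}\label{expansion}
$t^{1-N}E_t(J)=Q_0(J)+tQ_1(J)+t^{3/2}Q_2(J)+t^2Q_3(J)$.
\end{prop}

{\bf Proof}. Under our identification, (\ref{LC}) becomes
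$D_U=\nabla_U+tB_U$ and $D_X=\nabla_X+\sqrt t\,A_X$. It remains to
note that $U/\sqrt t$ is an $h_t$-unit vector when $U$ is an
$h_1$-unit vector, and that $\vol_{h_t}=t^N\vol_{h_1}$. \qed

\smallskip

Write $S=S_{\cH}+S_{\cH\cV}+S_{\cV}$ for the decomposition into the
horizontal block, the off-diagonal part and the vertical block. For a
compatible structure $J$ put
$$
\nu=\nu(J)=J_{\cH\cV}+J_{\cV}-I,\qquad
|\bar\partial J|^2=\sum_{\alpha=1}^N
|\nabla_{IU_\alpha}J-J\nabla_{U_\alpha}J|^2.
$$
Both vanish for $J=\cJ_1$. Let $R^\nabla$ be the curvature of
$\nabla$. The Ricci form of the Hermitian connection
$\nabla-\frac12J\nabla J$ is
\begin{equation}\label{chern}
\gamma_J(\xi,\xi')=\ip{R^\nabla(\xi,\xi')}J
+\tfrac12\ip{J\nabla_\xi J}{\nabla_{\xi'}J},\qquad \xi,\xi'\in T\cZ.
\end{equation}
It is closed and represents $2\pi c_1(J)$.

\begin{prop}\label{vertical}
For $J\in\cC$, the difference $\Delta(J)=Q_0(J)-Q_0(\cJ_1)$ satisfies
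$$
\Delta(J)=\|\bar\partial J\|^2+\lambda\int\sum_U|JU-IU|^2
\geq\|\bar\partial J\|^2+\lambda\|\nu\|^2.
$$
\end{prop}

{\bf Proof}. Along a fibre, $\cH$ is flat and $\cV$ is the tangent
bundle of $F$, so
$\sum_\alpha R^\nabla(U_\alpha,IU_\alpha)=\lambda(0\oplus I)$. By
(\ref{chern}),
$$
|\nabla^vJ|^2=|\bar\partial J|^2
+4\sum_\alpha\gamma_J(U_\alpha,IU_\alpha)-4\lambda\ip{0\oplus I}J.
$$
As $F$ is K\"ahler, the integral of the middle term over a fibre
depends only on $c_1(J)$. Subtract the same formula for $\cJ_1$ and
use $4\ip{0\oplus I}{\cJ_1-J}=\sum_U|JU-IU|^2$. \qed

\smallskip

We regard a section $a$ of $\so(\cH)$ as a horizontal $2$-form, and an
off-diagonal section $b$ as a horizontal $1$-form with values in
$\cV$. On such forms define
$$
d^h=\sum_ie^i\wedge\nabla_{e_i},\qquad
\delta^h=-\sum_i\iota_{e_i}\nabla_{e_i},\qquad \cD=d^h+\delta^h.
$$
Let $q(a)=\ip{\rho a+a\rho}a-2\ip{\cR a}a$ be the curvature term in
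the Weitzenb\"ock formula for $2$-forms on $M$. On a compatible
complex structure $n$ it takes the value
\begin{equation}\label{q}
q(n)=\frac{2m-2}{2m-1}\,s-2\ip{\cW n}n.
\end{equation}

\begin{prop}\label{weitz}
For sections of class $W^{1,2}$ we have
$$
Q_1(S)=Q_1(S_{\cH})+Q_1(S_{\cH\cV})+\|\nabla^hS_{\cV}\|^2
$$
and, with $a$ and $b$ as above,
$$
Q_1(a)=\|\cD a\|^2-\int q(a),\qquad
Q_1(b)\geq\|\cD b\|^2-C\|b\|^2.
$$
\end{prop}

{\bf Proof}. The first identity holds because $\nabla$ and
$[B_U,\cdot]$ preserve the three summands. For the others it suffices
to consider a smooth form $\omega=a$ or $b$. The operator $\delta^h$
is the adjoint of $d^h$, and
$$
d^h\delta^h+\delta^hd^h=(\nabla^h)^*\nabla^h
-\sum_{i,j}e^i\wedge\iota_{e_j}
(\nabla^2_{e_ie_j}-\nabla^2_{e_je_i}).
$$
Since $\cH$ is not integrable, the commutator contains a vertical
derivative:
$$
\nabla^2_{e_ie_j}-\nabla^2_{e_je_i}
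=\nabla_{[R(e_i,e_j),u]}-R^\nabla(e_i,e_j).
$$
The operator $e^j\wedge\iota_{e_i}-e^i\wedge\iota_{e_j}$ is the
commutator with $e_{ij}=e_i\wedge e_j$. Therefore
$$
\|\cD\omega\|^2=\|\nabla^h\omega\|^2
+\int\sum_{i<j}\ip{R^\nabla(e_i,e_j)\omega
-\nabla_{[R(e_i,e_j),u]}\omega}{[e_{ij},\omega]}.
$$
By (\ref{B}), $[R(e_i,e_j),u]=-2\sum_U\ip{B_U}{e_{ij}}U$. So the terms
with vertical derivatives add up to
$2\sum_U\ip{\nabla_U\omega}{[B_U,\omega]}$, which is the second
integrand in $Q_1(\omega)$. The remaining terms give $q(a)$ for
$\omega=a$, and are bounded by $C|b|^2$ for $\omega=b$. \qed

\begin{prop}\label{eta}
Let $n$ and $j$ be compatible complex structures on $\cH_u$ and
$\cV_u$. The derivative of $\eta$ at $n\oplus j$ vanishes in all
off-diagonal directions. There is a number $\eta_0$, depending only on
$u$, such that
\begin{align}
\eta(n\oplus j)&=\eta_0+\sum_U\big(|[B_U,n]|^2
+2\Tr(B_{jU}nB_U)\big),\label{eta1}\\
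\eta(n\oplus I)&=\eta_0+\sum_\alpha
|[B_{IU_\alpha},n]-n[B_{U_\alpha},n]|^2.\label{eta2}
\end{align}
\end{prop}

{\bf Proof}. The first claim holds because $\eta(S)$ is unchanged when
$S_{\cH\cV}$ changes sign. Formula (\ref{eta1}) follows from
$[A_X,n\oplus j]U=(B_{jU}-nB_U)X$. For skew-symmetric $x,y$ we have
$\ip{n[x,n]}{[y,n]}=2\ip n{[x,y]}$, hence
$$
|[y,n]-n[x,n]|^2=|[x,n]|^2+|[y,n]|^2+2\Tr(ynx)-2\Tr(xny).
$$
With $x=B_{U_\alpha}$ and $y=B_{IU_\alpha}$ this gives (\ref{eta2}).
\qed

\section{The Atiyah-Hitchin-Singer almost complex structure as a
critical point}

We say that $\cJ_1$ is critical for $Q_l$ if $Q_l(\cJ_1,S)=0$ whenever
$S$ anti-commutes with $\cJ_1$.

\begin{prop}\label{critical}
If $\cJ_1$ is a harmonic section for a sequence of values $t\to0$,
then it is integrable. If it is integrable, then it is critical for
each of $Q_0,\dots,Q_3$.
\end{prop}

{\bf Proof}. By Proposition~\ref{vertical}, $\cJ_1$ is always critical
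for $Q_0$. Since $\nabla^h\cJ_1=0$, Proposition~\ref{weitz} gives
\begin{equation}\label{Q1lin}
Q_1(\cJ_1,S)=-\int q(u,S_{\cH}).
\end{equation}
So $\cJ_1$ is critical for $Q_1$ if and only if $q(u)$, or
equivalently $\ip{\cW u}u$, is constant on each fibre. For $m=2$ this
means that the trace-free operator $\cW_-$ vanishes. For $m\geq3$ the
Weyl tensors with this property form an $SO(2m)$-invariant subspace of
an irreducible module. The subspace is proper, as one sees by
extending a four-dimensional Weyl tensor by zero, so it is trivial.
Thus $\cJ_1$ is critical for $Q_1$ if and only if it is integrable. If
$\cJ_1$ is harmonic for a sequence $t\to0$, it is critical for
$Q_1+t^{1/2}Q_2+tQ_3$ along the sequence, and hence for $Q_1$. This
proves the first statement.

Now let $\cJ_1$ be integrable. Put
$\operatorname{div}A=\sum_i(\nabla_{e_i}A)_{e_i}$. Integration by
parts yields
$$
Q_2(\cJ_1,S)=-\int\ip S{[\operatorname{div}A,\cJ_1]}.
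$$
By the second Bianchi identity, $\sum_i(\nabla_{e_i}\cR)(a)e_i$ is a
linear combination, with universal coefficients, of
$\sum_i(\nabla_{e_i}\cW)(a)e_i$ and $a(\operatorname{grad}s)$. The
first of these vanishes for $a\in\mathfrak g$. Hence
\begin{equation}\label{div}
(\operatorname{div}A)U=\mathrm{const}\cdot uU(\operatorname{grad}s).
\end{equation}
This map intertwines $I$ and $u$, so $\operatorname{div}A$ commutes
with $\cJ_1$, and $\cJ_1$ is critical for $Q_2$.

For $Q_3$ it suffices, by Proposition~\ref{eta}, to vary $n$ and $j$
separately. Let $P_+$ be the part of $P$ commuting with $u$. For
$a\in\cV_u$,
$$
[\cR(a),u]=2(P_+a+aP_+)u.
$$
It follows that $[B_{IU},u]=u[B_U,u]$, so (\ref{eta2}) is minimal at
$n=u$. Next, for $a,a'\in\cV_u$,
$$
\Tr\big(\cR(a)u\cR(a')\big)
=\Tr(P^2aua')+\Tr(PuPa'a)+\Tr\big(Pa(uP+Pu)a'\big).
$$
Since $uP+Pu$ commutes with $u$, each term is unchanged when $(a,a')$
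is replaced by $(ua,ua')$. Thus the bilinear form $\Tr(B_UuB_W)$ is
$I$-invariant. Consequently $\sum_U\Tr(B_{\zeta U}uB_U)=0$ for every
$\zeta$ anti-commuting with $I$. By (\ref{eta1}), the derivative with
respect to $j$ vanishes too. \qed

\smallskip

The form $Q_2$ vanishes on block diagonal sections. Combining the
identities obtained so far, we get a sum of squares for the structures
that agree with $\cJ_1$ on $\cV$. In dimension four, structures of
this kind were studied by G.~Deschamps \cite{Des}.

\begin{cor}\label{exact}
If $\cJ_1$ is integrable and $J=n\oplus I\in\cC$, then for every $t>0$
$$
t^{1-N}\big(E_t(J)-E_t(\cJ_1)\big)=\|\bar\partial J\|^2+t\|\cD n\|^2
+t^2\int\sum_\alpha|[B_{IU_\alpha},n]-n[B_{U_\alpha},n]|^2.
$$
\end{cor}

For an arbitrary compatible $J$ put $\psi=J-\cJ_1$. Then
$\cJ_1\psi+\psi\cJ_1=-\psi^2$, so the part of $\psi$ commuting with
$\cJ_1$ is $\frac12\cJ_1\psi^2$. In the integrable case
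Proposition~\ref{critical} therefore gives
\begin{equation}\label{taylor}
Q_l(J)-Q_l(\cJ_1)=Q_l(\psi)+Q_l(\cJ_1,\cJ_1\psi^2),\qquad l=0,\dots,3.
\end{equation}
The functional $Q_l(\cJ_1,\cdot)$ is the $L^2$-product with a smooth
section, so the last term is bounded by $C\|\psi\|^2$. This proves

\begin{cor}\label{estimates}
If $\cJ_1$ is integrable and $J\in\cC$, then
\begin{gather*}
\|\nabla^v\psi\|^2\leq\Delta(J)+C\|\psi\|^2,\\
Q_1(J)-Q_1(\cJ_1)\geq\|\nabla^h\psi\|^2
-C\|\psi\|\big(\|\nabla^v\psi\|+\|\psi\|\big),\\
|Q_l(J)-Q_l(\cJ_1)|\leq C\|\psi\|\big(\|\nabla^h\psi\|+\|\psi\|\big),
\qquad l=2,3.
\end{gather*}
\end{cor}

\section{The Atiyah-Hitchin-Singer and Eells-Salamon almost complex
structures as energy minimizers}

This section contains the proofs of Theorems 2 and 3. We need two
rigidity statements, whose proofs are postponed to
Section~\ref{proofs}. In both of them $\cJ_1$ is integrable and $M$
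has a regular point.

\begin{lemma}\label{nonlinear}
Let $n$ be a $W^{1,2}$-section of $\so(\cH)$ such that, almost
everywhere,
$$
n(u)\in F(T_{\pi(u)}M),\qquad\nabla_{IU}n=n\nabla_Un,\qquad\cD n=0.
$$
Then either $n=u$, or $n$ is the pull-back of a smooth section of
$\cZ\to M$.
\end{lemma}

\begin{lemma}\label{linear}
Let $\varphi$ be a $W^{1,2}$-section of $\cV\subset\so(\cH)$ which is
a holomorphic vector field on almost every fibre. If $\cD\varphi=0$,
then $\varphi=0$.
\end{lemma}

\noindent {\bf Proof of Theorem 2}. A minimizer is a harmonic section,
so $(ii)$ implies $(i)$ by Proposition~\ref{critical}. Assume from now
on that $\cJ_1$ is integrable. By Lemma~\ref{regular} there are three
cases: $M$ is flat, $M$ has a regular point, or $m=2$ and $s\equiv0$.
In the flat case
$$
t^{1-N}\big(E_t(J)-E_t(\cJ_1)\big)=\Delta(J)+t\|\nabla^hJ\|^2\geq0.
$$

\smallskip

{\it The case where $M$ has a regular point.} We prove (\ref{main})
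for all $J\in\cC$. If this fails, there are $t_k\to0$ and $J_k\in\cC$
such that $\psi_k=J_k-\cJ_1$ and $r_k=\|\psi_k\|>0$ satisfy
$$
t_k^{1-N}\big(E_{t_k}(J_k)-E_{t_k}(\cJ_1)\big)<t_kr_k^2/k.
$$
Put $\Delta_k=\Delta(J_k)\geq0$. Proposition~\ref{expansion} and
Corollary~\ref{estimates} give
$$
\Delta_k+t_k\|\nabla^h\psi_k\|^2\leq
Ct_kr_k\big(r_k+\sqrt{\Delta_k}+\|\nabla^h\psi_k\|\big).
$$
Using them once more, we conclude that
\begin{equation}\label{bounds}
\Delta_k\leq Ct_kr_k^2,\qquad\|\nabla\psi_k\|\leq Cr_k,\qquad
\limsup\frac{Q_1(J_k)-Q_1(\cJ_1)}{r_k^2}\leq0.
\end{equation}

The numbers $r_k$ are bounded. After passing to a subsequence, $J_k$
converges to some $J$ weakly in $W^{1,2}$, strongly in $L^2$ and
almost everywhere. We show first that $J=\cJ_1$.

By Proposition~\ref{vertical}, $\nu(J_k)$ and $\bar\partial J_k$ tend
to zero in $L^2$. Hence $J=n\oplus I$ and
$\nabla_{IU}n=n\nabla_Un$. Since $J$ has the orientation of $\cJ_1$,
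the values of $n$ lie in $F$. The second summand in the definition of
$Q_1(J_k)$ converges, and the first is lower semicontinuous. So
(\ref{bounds}) implies
$$
Q_1(J)\leq\liminf Q_1(J_k)\leq\limsup Q_1(J_k)\leq Q_1(\cJ_1).
$$
On the other hand, Proposition~\ref{weitz} and (\ref{q}) give
$Q_1(J)=Q_1(\cJ_1)+\|\cD n\|^2$. Thus $\cD n=0$ and
$\|\nabla^hJ_k\|\to\|\nabla^hJ\|$, so that
\begin{equation}\label{strong}
\nabla^hJ_k\to\nabla^hJ\quad\text{strongly in }L^2.
\end{equation}

In view of Lemma~\ref{nonlinear}, we must exclude the possibility that
$n$ is the pull-back of an almost complex structure $n_0$ on $M$. For
this we use the Chern class a second time. Let $\Omega$ be the
horizontal $2$-form $g(u\cdot,\cdot)$, let $\vol^v$ be the vertical
volume form, and set $\Theta=\Omega^{m-1}\wedge\vol^v$. This form is
closed, by the computation which shows that twistor spaces are
balanced (cf.\ \cite{Mi}). Indeed, $d^h\Omega=0$, so
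$d\Omega\wedge\vol^v=0$, while
$$
d\vol^v=-\sum_{i<j}e^i\wedge e^j\wedge\iota_{[R(e_i,e_j),u]}\vol^v.
$$
Hence $d\Theta$ is a multiple of
$\Omega^m\wedge\iota_{[\cR u,u]}\vol^v$, and
$[\cR u,u]=[Pu+uP,u]=0$.

It follows that $\int(\gamma_{J_k}-\gamma_{\cJ_1})\wedge\Theta=0$. By
(\ref{chern}) this reads
$$
\int\sum_i\Big(\ip{R^\nabla(e_i,ue_i)}{\psi_k}
+\tfrac12\ip{J_k\nabla_{e_i}J_k}{\nabla_{ue_i}J_k}\Big)=0.
$$
Only horizontal derivatives occur, so (\ref{strong}) allows us to pass
to the limit:
$$
\int\Big(2\ip{\cR u}{n_0-u}
+\tfrac12\sum_i\ip{n_0\nabla_{e_i}n_0}{\nabla_{ue_i}n_0}\Big)=0.
$$
The terms linear in $u$ have mean zero on every fibre, and
$\ip{\cR u}u=\Tr P$. Therefore $\int s=0$. Now $\nabla^vn=0$, so
Proposition~\ref{weitz} and (\ref{q}) give
$$
\|\nabla^hn\|^2=Q_1(n)=-\int q(n)=0.
$$
Thus $n_0$ is parallel, which is impossible since $M$ has a regular
point. We have proved that $J=\cJ_1$.

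Consider next $\varphi_k=\psi_k/r_k$. By (\ref{bounds}), a subsequence
converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $\varphi$
with $\|\varphi\|=1$. The sections $\psi_k$ are uniformly bounded and
tend to zero almost everywhere, so
$$
\cJ_1\varphi_k+\varphi_k\cJ_1=-\psi_k\varphi_k\to0\quad\text{in }L^2.
$$
Moreover, $\nu(J_k)/r_k$ and $\bar\partial J_k/r_k$ tend to zero in
$L^2$, because $\Delta_k/r_k^2\to0$. Hence $\varphi$ is a section of
$\so(\cH)$ anti-commuting with $u$, that is, a section of $\cV$, and
$$
\nabla_{IU}\varphi-u\nabla_U\varphi-\varphi U=0.
$$
The part of this equation that anti-commutes with $u$ says that
$\varphi$ is a holomorphic vector field on almost every fibre.

Divide (\ref{taylor}), with $l=1$, by $r_k^2$ and let $k\to\infty$. By
(\ref{bounds}), (\ref{Q1lin}), Proposition~\ref{weitz} and lower
semicontinuity,
$$
\|\cD\varphi\|^2\leq\int\big(q(\varphi)+q(u,u\varphi^2)\big).
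$$
The integrand on the right vanishes. Indeed, a curve in $F$ through
$u$ with velocity $\varphi$ has normal acceleration $u\varphi^2$, and
$q$ is constant on $F$ by (\ref{q}). So $\cD\varphi=0$, and
Lemma~\ref{linear} gives $\varphi=0$. This contradiction proves
(\ref{main}).

\smallskip

{\it The case $m=2$, $s\equiv0$.} Here a direct estimate suffices. The
operator $\cR$ maps $\Lambda^2_-$ into $\Lambda^2_+$, so every $B_U$
lies in $\Lambda^2_+$ and commutes with $\Lambda^2_-$. Also
$\operatorname{div}A=0$ by (\ref{div}). Write $J\in\cC$ as
$$
J=a_-+a_++b+(I+\zeta),\qquad a_\pm\in\Lambda^2_\pm\cH,\quad
b=J_{\cH\cV},\quad\zeta=J_{\cV}-I.
$$
Among the compatible complex structures on $T_u\cZ$ with the
orientation of $\cJ_1$, the zero set of $\nu=b+\zeta$ is the sphere
$\Sigma=\{n\oplus I:n\in F\}$. Since $\cV$ has rank two, the normal
directions to $\Sigma$ are off-diagonal, and the differential of $\nu$
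is injective on them. So the distance from $J$ to $\Sigma$ is at most
$C|\nu|$. In particular, $|a_+|\leq C|\nu|$. By
Proposition~\ref{eta}, the function $\eta$ is constant on $\Sigma$
with zero normal derivative. Hence
\begin{equation}\label{sf3}
Q_3(J)-Q_3(\cJ_1)\geq-C\|\nu\|^2.
\end{equation}
We have $Q_1(\cJ_1)=Q_2(\cJ_1)=0$ and
$Q_1(a_-+a_+)=\|\nabla^ha_-\|^2+Q_1(a_+)$. Proposition~\ref{weitz},
applied to $a_+$ and $b$, gives
\begin{equation}\label{sf1}
Q_1(J)\geq\|\nabla^ha_-\|^2+\|\cD b\|^2-C\|\nu\|^2.
\end{equation}
As $\operatorname{div}A=0$, the expression
$\int\sum_i\ip{\nabla_{e_i}S}{[A_{e_i},S']}$ is symmetric in $S$ and
$S'$. It pairs diagonal sections with off-diagonal ones, and
$\nabla I=0$. Therefore
$$
Q_2(J)=4\int\sum_i\ip{\nabla_{e_i}a_-}{[A_{e_i},b]}
+4\int\sum_{i,U}g\big((\nabla_{e_i}b)U,(B_{\zeta U}-a_+B_U)e_i\big).
$$
A product of two elements of $\Lambda^2_+$ is the sum of a scalar and
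a skew-symmetric endomorphism. So the last integral involves
$\nabla^hb$ only through $\delta^hb$ and $d^hb$, and
\begin{equation}\label{sf2}
|Q_2(J)|\leq C\|\nu\|\big(\|\nabla^ha_-\|+\|\cD b\|\big).
\end{equation}
From Propositions~\ref{expansion} and \ref{vertical} and from
(\ref{sf3})--(\ref{sf2}) we obtain, for $t\leq1$,
\begin{equation}\label{sf}
t^{1-N}\big(E_t(J)-E_t(\cJ_1)\big)\geq\|\bar\partial J\|^2
+(\lambda-Ct)\|\nu\|^2+\frac t2\|\nabla^ha_-\|^2.
\end{equation}
This is non-negative for small $t$, and the proof is complete. \qed

\smallskip

\noindent {\bf Remark 1}. In the scalar-flat case, (\ref{sf}) shows
that every minimizer has the form $n\oplus I$ with $n$ fibrewise
holomorphic and $\nabla^hn=0$. If the holonomy group of
$\Lambda^2_-TM$ is $SO(3)$, this forces $n=u$. So in dimension four
$\cJ_1$ is the only minimizer unless $M$ is locally scalar-flat
K\"ahler.

\smallskip

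\noindent {\bf Remark 2}. Some restriction on the competitors is
necessary. If $\cZ\to M$ has a section $n_0$, then
$Q_0(n_0\oplus I)=0$, so $n_0\oplus I$ has less energy than $\cJ_1$
for small $t$.

\smallskip

\noindent {\bf Proof of Theorem 3}. By Proposition~\ref{expansion} it
is enough to find $J$ homotopic to $\cJ_2$ with $Q_0(J)<Q_0(\cJ_2)$.
A fibre $F$ is the sphere of radius $\sqrt2$ in $\mathbb R^3$. Along
it $T\cZ=TF\oplus\mathbb R^4$, $|\nabla^v\cJ_2|^2=2$ and
$c_1(\cJ_2)=0$.

Use the unit normal $y=(y_1,y_2,y_3)$ of $F$ to identify
$TF\oplus\mathbb R$ with the trivial bundle $\mathbb R^3$, and hence
$TF\oplus\mathbb R^4$ with $\mathbb R^6$. Let $f_1,\dots,f_6$ be the
standard basis and
$$
J'=f_1\wedge f_2+f_3\wedge f_4\pm f_5\wedge f_6,
$$
the sign being chosen to give the orientation of $\cJ_2$. In this
trivialization $\nabla_U$ differs from the ordinary derivative by
$\pm\frac1{\sqrt2}U\wedge y$, so
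$$
|\nabla^vJ'|^2=\tfrac12\sum_U|[U\wedge y,J']|^2=1+y_3^2.
$$
The mean value of this function is $4/3<2$. Clearly $c_1(J')=0$. The
space $SO(6)/U(3)$ is simply connected and its second homotopy group
injects into $\pi_1(U(3))$. Hence $\cJ_2|_F$ and $J'$ are joined by a
smooth path $J'_\tau$, $0\leq\tau\leq1$, of compatible structures on
$TF\oplus\mathbb R^4$.

Trivialize $TM$ over a ball by an oriented orthonormal frame. Take a
function $\chi:M\to[0,1]$ supported in the ball, and let $J$ equal
$J'_{\chi(p)}$ on the fibre over a point $p$ of the ball and $\cJ_2$
elsewhere. Then $J$ is homotopic to $\cJ_2$. The form $Q_0$ contains
no horizontal derivatives, so $Q_0(J)<Q_0(\cJ_2)$ as soon as $\chi=1$
on all but a sufficiently small part of the ball. \qed

\section{Proofs of Lemmas~\ref{nonlinear} and \ref{linear}}
\label{proofs}

Both proofs rest on the following fact about a single fibre. We use
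the notation of Section~\ref{fibre}.

\begin{lemma}\label{polar}
Let $F'$ be a connected complex manifold and $n:F'\to F(T)$ a
holomorphic map. Let $X\mapsto v_X$ be a real linear map from $T$ to
the holomorphic sections of $n^*TF$ such that
$$
g(v_XY,Z)+g(v_YZ,X)+g(v_ZX,Y)=0,\qquad X,Y,Z\in T.
$$
Let $K$ be the subspace of those $X\in T$ for which $n(z)X$ does not
depend on $z\in F'$. Then $v_X=0$ for every $X\in K^\perp$.
\end{lemma}

{\bf Proof}. Extend $g(v_XY,Z)$ complex linearly in $X,Y,Z$, and write
$L(z)=L_{n(z)}$. Each $v_X(z)$ interchanges the isotropic spaces
$L(z)$ and $\overline{L(z)}$. So, for $X\in\overline{L(z)}$ and
$Y,Z\in L(z)$, the last two terms of the cyclic sum vanish, and
therefore the first does.

By (\ref{tangent}), the trilinear forms
$$
\overline{L(z')}\times L(z)\times L(z)\ni(X,Y,Z)\mapsto g(v_X(z)Y,Z)
$$
define a holomorphic section of a holomorphic vector bundle over
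$F'\times\overline{F'}$. It vanishes on the diagonal, which is totally
real of maximal dimension, so it vanishes identically. Now let $X$ be
real. The vector
$$
X'=n(z')X-n(z'')X=i\big(X-in(z')X\big)-i\big(X-in(z'')X\big)
$$
lies in $\overline{L(z')}+\overline{L(z'')}$. Hence $v_{X'}=0$ by
(\ref{tangent}). Such vectors span $K^\perp$, because $K$ is the
common kernel of the skew-symmetric maps $n(z')-n(z'')$. \qed

\smallskip

\noindent {\bf Proof of Lemma~\ref{nonlinear}}. The eigenspaces of the
Laplacians of the fibres form Euclidean vector bundles $\mathcal E_l$,
$l\geq0$, over $M$, with $\mathcal E_0$ consisting of the constants.
Horizontal differentiation induces a metric connection on each of
them. The components $n_l$ of $n$ are $\mathcal E_l$-valued $2$-forms
on $M$ satisfying $(d+\delta)n_l=0$. They are therefore smooth and, by
Aronszajn's unique continuation theorem \cite{Ar}, each of them
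vanishes identically if it vanishes on a non-empty open set. The form
$n_0$ is the fibrewise mean of $n$.

We first show that Lemma~\ref{polar} applies on almost every fibre.
Let $\Pi=\frac12(1+in)$ be the orthogonal projection onto $L_n$. The
equation $\nabla_{IU}n=n\nabla_Un$ is equivalent to
$(1-\Pi)\bar\partial\Pi=0$, where $\bar\partial$ is now the usual
operator along the fibres. A theorem of K.~Uhlenbeck and S.-T.~Yau
\cite{UY} (see also \cite{Po}) states that, on a compact K\"ahler
manifold, an orthogonal projection of class $W^{1,2}$ satisfying this
equation is smooth outside an analytic set of codimension at least
two, and projects there onto a holomorphic subbundle. So, on almost
every fibre, $n$ is holomorphic on a connected open set $F'$ of full
measure.

Let $X$ be a vector field on $M$. Let $\Pi_\tau$ be the pull-back of
$\Pi$ by the flow of its horizontal lift, the values being identified
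by parallel transport. Then $\Pi_\tau$ satisfies the same equation as
$\Pi$. Since $\bar\partial\Pi=\Pi(\bar\partial\Pi)(1-\Pi)$, the
section $w_\tau=\tau^{-1}(1-\Pi)\Pi_\tau$ satisfies
$$
\bar\partial w_\tau=w_\tau\,\bar\partial\Pi_\tau
-(\bar\partial\Pi)w_\tau.
$$
As $\tau\to0$, we have $w_\tau\to w=(1-\Pi)\nabla_X\Pi$ and
$\bar\partial\Pi_\tau\to\bar\partial\Pi$ in $L^2$. Thus
$$
\bar\partial w=w\,\bar\partial\Pi-(\bar\partial\Pi)w
$$
in the sense of distributions on $\cZ$, and hence on almost every
fibre. The map $\bar\partial\Pi$ annihilates $L_n$ and takes values in
this isotropic space. So $g(wY,Z)=\frac i2g((\nabla_Xn)Y,Z)$ is
holomorphic for local holomorphic sections $Y,Z$ of $L_n$ over $F'$.
That is, $v_X=\nabla_Xn$ is a holomorphic section of $n^*TF$. The
cyclic identity in Lemma~\ref{polar} is the equation $d^hn=0$.

The mean of the vectors $n(u)X$ over a fibre has length $|X|$ exactly
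when they all coincide. So, for almost every $p\in M$, the space $K$
of Lemma~\ref{polar} is $K_p=\ker(1+n_0(p)^2)$. We conclude that,
almost everywhere,
\begin{equation}\label{Kperp}
\nabla_Xn=0\qquad\text{for }X\in K_p^\perp.
\end{equation}

Suppose first that $K_p=0$ at some point. The set of such points is
open, and $n_0$ is parallel on it by (\ref{Kperp}). The eigenvalues of
$n_0$ are then constant on each of its components, so each component
is closed and the set is all of $M$. Hence $\nabla^hn=0$, and the
restriction of $n$ to a fibre is equivariant under the holonomy group.
As this group is transitive on the fibre, the restriction is smooth.
If $m=2$, equivariance under $SO(3)$ gives $n=\pm u$, and only $n=u$
is holomorphic. If $m\geq3$, the holonomy group contains the group
$SO(2m-1)$ fixing some unit vector $e$, so $n(u)$ commutes with the
isotropy group $U(m-1)$ of $u$. Therefore $n(u)=\pm u$ on the plane
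spanned by $e$ and $ue$, and $n(u)=\pm u$ on its orthogonal
complement, with signs independent of $u$. Varying $u$ with $ue$
fixed, we see from holomorphicity that the second sign is $+$. Since
$n(u)$ and $u$ induce the same orientation, so is the first. Thus
$n=u$.

Suppose now that $K_p\neq0$ for all $p$. Choose a non-empty connected
open set $M'$ of regular points on which $\dim K_p$ is constant. Over
$M'$ the spaces $K_p$ form a smooth subbundle $K$, and
$n=n_0|_K\oplus n'$, where $n'(u)$ is a complex structure on
$K^\perp$. For $Y,Z\in K^\perp$ and arbitrary $X$, the equations
$d^hn=0$ and (\ref{Kperp}) give
$$
g((\nabla_Xn)Y,Z)=0.
$$
So $n'$ is horizontally parallel for the connection induced on
$K^\perp$ by projection. Consequently, if a loop in $M'$ based at $p$
has holonomy $\theta$ on $T_pM$ and $\theta'$ on $K_p^\perp$, then
$$
n'(\theta u\theta^{-1})=\theta'n'(u)\theta'^{-1}
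$$
for almost all $u$. The transformations $\theta$ act transitively on
the fibre. For almost every $p\in M'$ the map $n'$ is holomorphic on
an open subset of the fibre, and hence on all of it. Its target, the
manifold of compatible complex structures on $K_p^\perp$, is K\"ahler
of dimension less than $N$. The pull-back of its K\"ahler class
therefore has zero $N$-th power, and so vanishes, because $b_2(F)=1$.
Thus $n'$ is constant on the fibre.

It follows that $n_l=0$ on $M'$ for all $l\geq1$. By unique
continuation the same is true on $M$, so $n$ is the pull-back of
$n_0$. \qed

\smallskip

\noindent {\bf Proof of Lemma~\ref{linear}}. The holomorphic vector
fields on the fibres form the vector bundle over $M$ with fibre
$\mathfrak g\otimes\mathbb C$, and $\nabla^h$ induces its Levi-Civita
connection. We may regard $\varphi$ as a section of this bundle. Then
$v_X=\nabla_X\varphi$ is a holomorphic vector field on almost every
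fibre, and $d^h\varphi=0$ is the cyclic identity of
Lemma~\ref{polar} for the identity map $n=u$. For this map $K=0$, so
$\nabla^h\varphi=0$. The holonomy group fixes no non-zero element of
$\mathfrak g$, and therefore $\varphi=0$. \qed

\end{document}
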